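\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\GQ}{G_{\bf Q}}
\newcommand{\Qpbar}{\overline{\bf Q}_p}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eop}{\hfill$\Box$\par\vspace{3mm}}

\begin{document}

\title{Modularity of $p$-adic Galois representations via exact zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a short proof of the case of the modularity
lifting theorem of Wiles and Taylor that Khare treated by $p$-adic
approximation. Ihara's lemma and the Eisenstein property of component groups
are read as the exactness of one complex of period two. An induction with
Nakayama's lemma then shows that a piece of the Tate module of a modular
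Jacobian is free over the deformation ring.

\section*{Modularity lifting theorem}

Wiles [W] and Taylor--Wiles [TW] showed that a 2-dimensional $p$-adic
representation $\rho$ of $\GQ$ is often modular as soon as its reduction
$\rhobar$ is. They identified a deformation ring $R$ with a Hecke algebra, by
patching at minimal level and by a numerical criterion at the other levels.
Khare [K1], [K2] later gave two proofs without patching. Both start from the
auxiliary primes of Ramakrishna [R] and the level raising theorem of Diamond
and Taylor [DT]. The first goes on with Shimura curves and the numerical
criterion, and the second with level lowering modulo every power of $p$.

This note keeps Ramakrishna's primes and replaces what follows them by one
observation. Each such prime $q$ gives two elements $x_q,y_q$ of $R$, coming
from Frobenius and from inertia, with $x_qy_q=0$. On a suitable piece $M$ of
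the Tate module of $J_0(N)$ the complex
$$\cdots\longrightarrow M\xrightarrow{\ x_q\ }M\xrightarrow{\ y_q\ }M
\xrightarrow{\ x_q\ }M\longrightarrow\cdots$$
is exact. This allows freeness to be lifted from $R/(x_q)$ to $R$, as if
$x_q$ were a regular element. With enough primes, the quotient of $R$ by all
the $x_q$ is a quotient of the Witt vectors, and there freeness is immediate.

We prove the following statement. For ${\cal O}=W(k)$ it is the main theorem
(Theorem 1) of [K2].

\begin{theorem} (Wiles, Taylor--Wiles)
Let $p>5$, and let $\cal O$ be the ring of integers of a finite extension of
${\bf Q}_p$, with residue field $k$. Let $\rho:\GQ\to GL_2({\cal O})$ be
continuous, with reduction $\rhobar$. Suppose that:
\begin{itemize}
\item $\rhobar$ is modular and ${\rm Ad}^0(\rhobar)$ is absolutely irreducible;
\item $\rho$ is everywhere semistable and has weight 2 at $p$;
\item if $\rhobar$ is finite flat at $p$, then $\rho$ is Barsotti--Tate there;
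\item only finitely many primes ramify in $\rho$, and none of them is
$\pm1$ mod $p$.
\end{itemize}
Then $\rho$ is attached to a newform in $S_2(\Gamma_0(N))$ for some $N$.
\end{theorem}

\noindent{\bf Remarks:}

1. The terminology is that of [K2]. Write $D_v\supset I_v$ for decomposition
and inertia groups, and $\varepsilon$ for the cyclotomic character. At
$\ell\neq p$, semistable means that $I_\ell$ acts unipotently. At $p$,
semistable of weight 2 means Barsotti--Tate, or ordinary in the sense that
$I_p$ acts by
$\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$.
These conditions give $\det\rho=\varepsilon^a$ with $0\le a\le2$, and $a=1$
because $\rhobar$ is odd.

2. Apart from the standard theory of newforms and their Galois
representations, we use three facts about modular curves: Ribet's level
lowering theorem for $\rhobar$, Ihara's lemma, and the Eisenstein property of
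component groups. All three are needed only mod $p$, and all three also
underlie [K2]. The other main ingredients of [K2] disappear: the theorem of
[DT], the auxiliary sets adapted to $\rho$ mod $p^n$ with the disjointness
results they require, and the passage to the limit. Nor do we use multiplicity
one, congruence modules or complete intersections.

The Taylor--Wiles argument has itself been much simplified, notably by Diamond
[D], and a theorem of Brochard ([Br], see also [BIK]) can take the place of
patching. That route still requires freeness over group rings of diamond
operators and a substantial freeness criterion. It also requires a separate
argument at the primes that ramify in $\rho$ but not in $\rhobar$, such as the
numerical criterion, or [DT], or the method of [T2]. Here those primes are
simply put among the auxiliary ones, and Lemma 3 is the only freeness
criterion.

3. Step 1 below is due to Ramakrishna [R] (see also [T1]); we prove the mod $p$
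statement that we need. The idea of starting a modularity proof from it is
Khare's. Step 2 recasts Ribet's level raising computation [Ri1] and Mazur's
principle [Ri3], which is used mod $p^n$ in [K2]. Exact zero divisors were
introduced in [HS], and sequences of them are studied in [AHS] and [DG]. The
last paragraph of the proof of Lemma 3 is a case of the local criterion for
flatness. Boyer [Bo, \S9.2] uses an argument of that kind to pass from freeness
at minimal level to freeness at non-minimal level. What appears to be new here
is the induction in Lemma 3 and its application to Proposition 2. It starts
from the quotient of $R$ that is Steinberg at every auxiliary prime, and needs
neither the minimal case nor [DT] as an input.

\section*{Proof}

There are three steps. In the first we define $x_q$ and $y_q$ and choose the
auxiliary primes. In the second we prove exactness on Tate modules, and in the
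third we show that exactness implies freeness.

Put $W=W(k)$ and $A={\rm Ad}^0(\rhobar)$, and fix an embedding
${\cal O}\subset\Qpbar$. Let $N_0$ be the product of the primes $\ell\ne p$
that ramify in $\rhobar$, multiplied by $p$ if $\rhobar$ is not finite flat at
$p$. A {\it Ramakrishna prime} is a prime $q\nmid N_0p$, not $\pm1$ mod $p$,
such that $\rhobar({\rm Frob}_q)$ has eigenvalues $e_qq$ and $e_q$ for some
sign $e_q=\pm1$. For $q\neq p$ fix a Frobenius element $\sigma_q\in D_q$, and
an element $\tau_q\in I_q$ that generates the maximal pro-$p$ quotient
${\bf Z}_p$ of $I_q$. In that quotient $\sigma_q\tau_q\sigma_q^{-1}=\tau_q^q$.

Let $Q_0$ be the finite set of primes $q\nmid N_0p$ that ramify in $\rho$.
These are Ramakrishna primes. Indeed $\rho(\tau_q)-1$ is a nonzero nilpotent
matrix, and conjugation by $\rho(\sigma_q)$ multiplies it by $q$. So
$\rho(\sigma_q)$ has eigenvalues $aq$ and $a$ for some $a$, and the determinant
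gives $a^2=1$.

\subsection*{Step 1}

Let $Q$ be a finite set of Ramakrishna primes. Consider the deformations of
$\rhobar$ with determinant $\varepsilon$ that are
\begin{itemize}
\item unramified outside $Q$ and the primes dividing $N_0p$;
\item of the form $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$
on $I_\ell$ for $\ell\mid N_0$, $\ell\neq p$;
\item flat at $p$ if $p\nmid N_0$, and ordinary at $p$ if $p\mid N_0$.
\end{itemize}
If $Q\supset Q_0$ then $\rho$ is one of them. We use the following basic facts
of deformation theory ([W, Chapter 1], [DDT, \S\S2.4--2.7]). There is a
universal such deformation $\rho_Q:\GQ\to GL_2(R_Q)$. The ring $R_Q$ is a
complete Noetherian local $W$-algebra, topologically generated by the traces of
Frobenius elements. The deformations to the dual numbers are the classes in
$H^1(\GQ,A)$ that lie, at each prime $v\notin Q$, in a subspace
$L_v\subset H^1(D_v,A)$. For $v\ne p$ this is the unramified subspace, of
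dimension $\dim H^0(D_v,A)$, and $\dim L_p\le\dim H^0(D_p,A)+1$.

\begin{lemma}
Let $q$ be a Ramakrishna prime, and let $\varrho$ be a lift of
$\rhobar|_{D_q}$, with determinant $\varepsilon$, to a complete Noetherian
local $W$-algebra $B$. Put $x=q+1-e_q\,\tr\varrho(\sigma_q)$. In a suitable
basis $\varrho(\sigma_q)$ is diagonal and
$$\varrho(\tau_q)=\begin{pmatrix}1&y\\0&1\end{pmatrix},
\qquad x,y\in\m_B,\qquad xy=0.$$
\end{lemma}

\noindent{\bf Proof:} The group $\varrho(I_q)$ is pro-$p$. By Hensel's lemma we
may take $\varrho(\sigma_q)={\rm diag}(\beta,\alpha)$, with $\alpha\beta=q$ and
$\alpha\equiv e_q$ mod $\m_B$. Write $\varrho(\tau_q)=1+\nu$, where
$\nu=\left(\begin{smallmatrix}a&y\\c&d\end{smallmatrix}\right)$ has entries in
$\m_B$, and let $\mathfrak a=(a,c,d)$. The entries of $\nu^2$ lie in
$\m_B\mathfrak a$, so
$$\varrho(\sigma_q)\,\nu\,\varrho(\sigma_q)^{-1}=(1+\nu)^q-1\equiv q\nu
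\pmod{\m_B\mathfrak a}.$$
Thus $(q-1)a$, $(q-1)d$ and $(q-\alpha/\beta)c$ lie in $\m_B\mathfrak a$. The
coefficients are units, as $q^2\not\equiv1$ mod $p$. Hence $\mathfrak a=0$ by
Nakayama's lemma. The remaining entry now gives $(\beta/\alpha-q)y=0$. Both
$\beta/\alpha-q=q(\alpha^{-2}-1)$ and $x=(1-e_q\alpha)(1-e_q\beta)$ are unit
multiples of $1-e_q\alpha$, which proves the lemma. \eop

For $q\in Q$, let $x_q,y_q\in R_Q$ be the elements that the lemma attaches to
$\rho_Q|_{D_q}$. Over the dual numbers the relation $xy=0$ is automatic, and
the lemma shows that $H^1(D_q,A)$ is a plane with coordinates $x,y$. The
unramified classes form the line $y=0$. For $q\in Q$ let $L_q$ be the
complementary line $x=0$.

Let $\Sel_Q\subset H^1(\GQ,A)$ consist of the classes that lie in $L_v$ for
every prime $v$. It is the tangent space of $R_Q/(p,\ x_q:q\in Q)$. Let
$\Sel_Q^*\subset H^1(\GQ,A(1))$ be defined in the same way by the annihilators
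of the $L_v$ under local duality. Since $A$ and $A(1)$ have no
$\GQ$-invariants, the Greenberg--Wiles formula [W, Proposition 1.6] reads
$$\dim\Sel_Q-\dim\Sel_Q^*=\sum_{v\le\infty}
\bigl(\dim L_v-\dim H^0(D_v,A)\bigr),$$
where $L_\infty=0$. The term at $\infty$ is $-1$, the term at $p$ is at most 1,
and the others vanish. Therefore
\begin{equation}\label{gw}
\dim\Sel_Q\le\dim\Sel_Q^*.
\end{equation}

\begin{lemma}
Given nonzero classes $\phi\in H^1(\GQ,A)$ and $\psi\in H^1(\GQ,A(1))$, there
are infinitely many Ramakrishna primes $q$ such that their restrictions
$\phi_q$ and $\psi_q$ to $D_q$ are both nonzero.
\end{lemma}

\noindent{\bf Proof:} Let $G$ and $H$ be the image and the kernel of $\rhobar$.
As $A$ is absolutely irreducible, the projective image of $G$ is neither
triangular nor dihedral. The characters of $I_p$ in $\rhobar$ are
$\overline\varepsilon$ and 1, or the two fundamental characters of level 2
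[S, \S2.8]. So the projective image has an element of order at least $p-1>5$,
and is not $A_4$, $S_4$ or $A_5$. By Dickson's classification it is conjugate
over $\overline k$ to $PSL_2(k_0)$ or $PGL_2(k_0)$, for a finite field $k_0$.
Taking commutators, we get after conjugation
$$SL_2(k_0)\subset G\subset\overline k^{\times}GL_2(k_0).$$
Since $\det\rhobar=\overline\varepsilon$, some $g\in G$ has determinant 2, and
then $g^2/2\in SL_2(k_0)$. So $G$ contains the scalar 2, and hence also
${\rm diag}(4,1)=2\,{\rm diag}(2,1/2)$.

The central element 2 acts on $A(1)$ by $4\neq1$, so $H^1(G,A(1))=0$. Also
$H^1(G,A)=0$, because $SL_2(k_0)$ has index prime to $p$ in $G$ and
$H^1(SL_2(k_0),{\rm Ad}^0)=0$ in characteristic $p>5$ [DDT, Lemma 2.48]. Thus
$\phi$ and $\psi$ restrict to nonzero equivariant homomorphisms on $H$. By
irreducibility, $\phi(H)$ spans $A$ and $\psi(H)$ spans $A(1)$.

Choose cocycles representing $\phi$ and $\psi$, and $s\in\GQ$ with image
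${\rm diag}(4,1)$. It has the eigenvalue 1 on both $A$ and $A(1)$, so $(s-1)A$
and $(s-1)A(1)$ are proper subspaces. For $h\in H$ we have
$\phi(hs)=\phi(h)+\phi(s)$. The set of $h$ with $\phi(hs)\in(s-1)A$ is
therefore empty or a coset of a subgroup of index at least $p$. The same holds
for $\psi$, so some $h\in H$ lies in neither set. By the Chebotarev theorem,
infinitely many primes $q$ have Frobenius $hs$ in a finite quotient of $\GQ$
through which $\rhobar$, $\phi$ and $\psi$ factor. At such a prime neither
cocycle is a coboundary. Moreover $\rhobar({\rm Frob}_q)$ has eigenvalues 4 and
1, and $q\equiv4\not\equiv\pm1$ mod $p$. \eop

\begin{prop}
There is a finite set $Q\supset Q_0$ of Ramakrishna primes such that
$R_Q/(x_q:q\in Q)$ is a quotient of $W$.
\end{prop}

\noindent{\bf Proof:} Choose $Q\supset Q_0$ with $\dim\Sel_Q$ as small as
possible. It suffices to show that $\Sel_Q=0$. If not, by (\ref{gw}) there are
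nonzero classes $\phi\in\Sel_Q$ and $\psi\in\Sel_Q^*$. Take $q\notin Q$ as in
Lemma 2, and let $c\in\Sel_{Q\cup\{q\}}$. The local pairings
$\langle c_v,\psi_v\rangle$ sum to zero, and they vanish for $v\neq q$. So
$\langle c_q,\psi_q\rangle=0$. Now $\psi_q$ is nonzero and annihilates the line
$y=0$, so it does not annihilate the line $x=0$, on which $c_q$ lies. Hence
$c_q=0$. This shows that $\Sel_{Q\cup\{q\}}$ is a subspace of $\Sel_Q$ that
does not contain $\phi$, contrary to the choice of $Q$. \eop

We fix such a set $Q$ from now on, and write $R=R_Q$.

\subsection*{Step 2}

For $S\subset Q$ put $N_S=N_0\prod_{q\in S}q$. Let $\m$ be the maximal ideal of
the polynomial ring $W[T_r:r\nmid pN_Q\mbox{ prime}]$ given by
$T_r\mapsto\tr\rhobar({\rm Frob}_r)$. Set
$$V_S=\bigl({\rm Ta}_p(J_0(N_S))\otimes_{{\bf Z}_p}W\bigr)_{\m},\qquad
M_S=\{v\in V_S: w_qv=-e_qv\mbox{ for all }q\in S\},$$
where the $w_q$ are the Atkin--Lehner involutions. They commute with each
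other, with $\GQ$ and with the $T_r$. As $p$ is odd, $M_S$ is a direct summand
of $V_S$, compatibly with all these actions. Both modules are finite and free
over $W$.

We quote four classical results. A module is called {\it Eisenstein} if it is
killed by $T_r-r-1$ for almost all primes $r$. Since $\rhobar$ is irreducible,
such a module vanishes on localisation at $\m$.

\begin{itemize}
\item[(a)] {\it Level lowering} ([Ri3]; in this form, [DDT, Theorem 3.15]). The
representation $\rhobar$ arises from $S_2(\Gamma_0(N_0))$. In other words
$M_\emptyset\neq0$.

\item[(b)] {\it Representations attached to newforms} ([DDT, \S\S3.1, 3.3]).
The space $V_S\otimes_W\Qpbar$ is the direct sum of the Hecke eigenspaces of
the weight 2 newforms $f$, of trivial character and level dividing $N_S$, that
give rise to $\rhobar$. The eigenspace of $f$ is a sum of copies of $\rho_f$.
Each $\rho_f$ satisfies the local conditions of Step 1, so it is the
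specialisation of $\rho_Q$ along a homomorphism $\theta_f:R\to\Qpbar$. A prime
$q\ne p$ ramifies in $\rho_f$ exactly when it divides the level of $f$. If it
does not, then $\tr\rho_f({\rm Frob}_q)=a_q(f)$, and $a_q(f)\neq\pm(q+1)$ by
the Weil bound.

\item[(c)] {\it Ihara's lemma} ([Ri1, \S4], [Ri2]). Let $q\nmid N$ be prime,
and let $\pi:X_0(Nq)\to X_0(N)$ be the natural map. The kernel of
$(\pi^*,w_q\pi^*):J_0(N)^2\to J_0(Nq)$ is finite and Eisenstein.

\item[(d)] {\it Component groups.} Let $q\nmid Np$ be prime, and let $\Phi$ be
the $p$-part of the component group of the N\'eron model of $J_0(Nq)$ at $q$.
Then $\Phi$ is functorially isomorphic to the torsion subgroup of
$H^1(I_q,{\rm Ta}_p(J_0(Nq)))$ [G, \S11], and $\Phi$ is Eisenstein
[Ri3, Theorem 3.12].
\end{itemize}

(The last assertion holds for every $q$, including 2 and 3. The monodromy
pairing on the free ${\bf Z}_p$-module $\Lambda$ on the supersingular points is
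diagonal, with entries dividing 12, and so is perfect. If $X\subset\Lambda$ is
the part of degree zero, then $\Phi=X^\vee/X$ is therefore a quotient of
$\Lambda/X$, on which $T_r=r+1$.)

Let $R$ act on $V_S\otimes\Qpbar$ through the $\theta_f$. For $r\nmid pN_Q$ the
element $\tr\rho_Q({\rm Frob}_r)$ acts as $T_r$, and these elements generate
$R$ topologically. So $V_S$ and $M_S$ are $R$-modules, and $W$-linear maps
between them that commute with these $T_r$ are $R$-linear. The homomorphism
$R[\GQ]\to{\rm Mat}_2(R)$ given by $\rho_Q$ is onto, by Burnside's theorem and
Nakayama's lemma. Its kernel kills each $\rho_f$. Hence $V_S$ and $M_S$ are
modules over ${\rm Mat}_2(R)$, with $g\in\GQ$ acting as $\rho_Q(g)$.

We say that a pair $(x,y)$ of ring elements with $xy=0$ is {\it exact} on a
module $M$ if the kernel of $x$ on $M$ is $yM$ and the kernel of $y$ on $M$ is
$xM$.

\begin{prop}
Let $q\in S\subset Q$. Then the $R$-module $x_qM_S$ is isomorphic to
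$M_{S\setminus\{q\}}$, and the pair $(x_q,y_q)$ is exact on $M_S$.
\end{prop}

\noindent{\bf Proof:} Put $S'=S\setminus\{q\}$, and write $x,y,e,w,\tau$ for
$x_q,y_q,e_q,w_q,\tau_q$. The space $M_S\otimes\Qpbar$ is the sum of a new part
and an old part, according as $q$ does or does not divide the level of $f$. By
(b), on the new part $y$ is invertible, and so $x=0$. On the old part $y=0$,
and $x$ is invertible because $\theta_f(x)=q+1-ea_q(f)\ne0$. So the pair is
exact on $M_S[1/p]$. To prove that it is exact on $M_S$, it is enough to show
that $M_S/xM_S$ and $M_S/yM_S$ have no $p$-torsion.

\vspace{2mm}

{\it The image of $x$.} With $\pi:X_0(N_S)\to X_0(N_{S'})$ as in (c), define
$$i=(1-ew)\pi^*:M_{S'}\to M_S,\qquad j=\pi_*:M_S\to M_{S'}.$$
These maps are well defined and $R$-linear, since $\pi^*$ and $\pi_*$ commute
with the $T_r$ and with the involutions at the primes of $S'$.

By (c), the map $(\pi^*,w\pi^*):V_{S'}^2\to V_S$ is injective mod $p$. Hence so
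is $i$. This means that $i$ is injective with torsion-free cokernel. The $T_r$
are self-adjoint for the Weil pairing, so by duality
$(\pi_*,\pi_*w):V_S\to V_{S'}^2$ is onto. Given $m\in M_{S'}$, take $v\in V_S$
with image $(m,-em)$. Then $\pi_*$ sends $\frac12(1-ew)v$ to $m$, and so it
sends the projection of $v$ to $M_S$ to $m$ as well. Thus $j$ is onto.

From $\pi_*\pi^*=q+1$ and $\pi_*w\pi^*=T_q$ we get
$$ji=q+1-eT_q=x\quad\mbox{on }M_{S'}.$$
So $ij$ and $x$ agree on the image of $i$. This image spans the old part of
$M_S\otimes\Qpbar$, because the images of $\pi^*$ and $w\pi^*$ span the old
part of $V_S\otimes\Qpbar$. On the new part both $j$ and $x$ vanish. Hence
$ij=x$ on $M_S$. It follows that $xM_S=i(M_{S'})\simeq M_{S'}$, and that
$M_S/xM_S$ is torsion-free.

\vspace{2mm}

{\it The image of $y$.} The group $I_q$ acts on $V_S$ through its quotient
${\bf Z}_p$, so $H^1(I_q,V_S)=V_S/(\tau-1)V_S$. By (d) this is torsion-free,
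and so is its direct summand $M_S/(\tau-1)M_S$. Let $E_{ab}\in{\rm Mat}_2(R)$
be the matrix units for the basis of Lemma 1, and put $P=E_{11}M_S$. Then
$M_S=P\oplus E_{22}M_S\simeq P^2$ as an $R$-module. Since $\tau-1$ acts as
$yE_{12}$, we have $(\tau-1)M_S=yP$. So $P/yP$ is torsion-free, and therefore
so is $M_S/yM_S\simeq(P/yP)^2$. \eop

\subsection*{Step 3}

For a set $I$ of indices we write $x_I=\prod_{i\in I}x_i$, with
$x_\emptyset=1$.

\begin{lemma}
Let $B$ be a Noetherian local $W$-algebra, and let
$x_1,y_1,\dots,x_n,y_n\in\m_B$ satisfy $x_iy_i=0$. Let $M$ be a nonzero
finitely generated $B$-module without $p$-torsion. Suppose that
\begin{itemize}
\item $B/(x_1,\dots,x_n)$ is a quotient of $W$;
\item $(x_j,y_j)$ is exact on $x_IM$ whenever $I\subset\{1,\dots,n\}$ and
$j\notin I$.
\end{itemize}
Then $M$ is free over $B$.
\end{lemma}

\noindent{\bf Proof:} We use induction on $n$. If $n=0$, then $B$ is a quotient
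of $W$ with a nonzero torsion-free module. So $B=W$ and $M$ is free.

Let $n>0$, and put $x=x_n$, $y=y_n$ and $M'=yM\simeq M/xM$. The module $M'$ is
nonzero by Nakayama's lemma, and it has no $p$-torsion because it lies in $M$.
For $I\subset\{1,\dots,n-1\}$, the exactness of $(x,y)$ on $x_IM$ gives an
exact sequence
$$0\longrightarrow xx_IM\longrightarrow x_IM\xrightarrow{\ y\ }x_IM'
\longrightarrow0.$$
If $j<n$ and $j\notin I$, the pair $(x_j,y_j)$ is exact on the first two terms.
It is then exact on the third, by the long exact homology sequence for the
periodic complexes with differentials $x_j$ and $y_j$. So the induction
hypothesis applies to $M'$ over $B/(x)$, and $M/xM$ is free over $B/(x)$.

Lift a basis. This gives a surjection $F\to M$, with $F$ finite free over $B$,
whose kernel $K$ lies in $xF$. Let $xa\in K$, with $a\in F$. The image of $a$
in $M$ is killed by $x$, so it lies in $yM$. Thus $a\in yF+K$, and $xa\in xK$
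because $xy=0$. Hence $K=xK$, and $K=0$ by Nakayama's lemma. \eop

\subsection*{$\rho$ is modular}

By Proposition 2 we have $x_IM_Q\simeq M_{Q\setminus I}$ for every
$I\subset Q$, and $(x_q,y_q)$ is exact on this module for
$q\in Q\setminus I$. Taking $I=Q$ and using (a), we see that $M_Q\ne0$. In view
of Proposition 1, Lemma 3 applies, and {\it $M_Q$ is a nonzero free
$R$-module}.

Therefore $R\otimes_W\Qpbar$ acts faithfully on $M_Q\otimes_W\Qpbar$. It acts
diagonally, through finitely many of the characters $\theta_f$. So every
$W$-algebra homomorphism $R\to\Qpbar$ is one of the $\theta_f$. Since
$Q\supset Q_0$, the representation $\rho$ is the specialisation of $\rho_Q$
along such a homomorphism. Hence $\rho\simeq\rho_f$ over $\Qpbar$, for a
weight 2 newform $f$ of trivial character and level dividing $N_Q$. This proves
Theorem 1. \eop

\noindent{\bf Remarks:}

1. The minimal isomorphism of [TW] follows for these $\rhobar$. By
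Proposition 2 we have $M_S/y_qM_S\simeq x_qM_S\simeq M_{S\setminus\{q\}}$. So
$M_\emptyset\simeq M_Q/(y_q:q\in Q)M_Q$ is free over
$R/(y_q:q\in Q)=R_\emptyset$. In particular $R_\emptyset$ is isomorphic to the
Hecke algebra acting on $M_\emptyset$.

2. The case of [DT] from which [K1] and [K2] start is a by-product. The
induction in Lemma 3 shows that
$(\prod_{q\in Q}y_q)M_Q\simeq M_Q/(x_q:q\in Q)M_Q$, and this module is nonzero
and torsion-free. So $\rhobar$ arises from a newform whose level is divisible
by every prime of $Q$. This part of the argument does not use Proposition 1,
and holds for any finite set of Ramakrishna primes.

3. The condition $q\not\equiv\pm1$ mod $p$ was used only at primes that are
unramified in $\rhobar$. The restriction ${\cal O}=W(k)$ of [K2] is not needed,
because the choice of $Q$ depends only on $\rhobar$ and $Q_0$. We have not
considered the variant with other local hypotheses that is stated without proof
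at the end of [K2].

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2.5mm}

[AHS] Avramov, L., Henriques, I., \c{S}ega, L., {\it Quasi-complete
intersection homomorphisms}, arXiv:1010.2143.

[Bo] Boyer, P., {\it Ihara's lemma and integral modularity lifting in higher
rank}, preprint, arXiv:2304.11351 (the version bearing this title).

[Br] Brochard, S., {\it Proof of de Smit's conjecture: a freeness criterion},
Compos. Math. 153 (2017), 2310--2317.

[BIK] Brochard, S., Iyengar, S., Khare, C., {\it A freeness criterion without
patching for modules over local rings}, arXiv:2010.08026.

[D] Diamond, F., {\it The Taylor--Wiles construction and multiplicity one},
Invent. Math. 128 (1997), 379--391.

[DDT] Darmon, H., Diamond, F., Taylor, R., {\it Fermat's Last Theorem}, in
Elliptic curves, modular forms and Fermat's last theorem, 2nd edition,
International Press (1997), 2--140.

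[DG] Dibaei, M., Gheibi, M., {\it Sequence of exact zero-divisors},
arXiv:1112.2353.

[DT] Diamond, F., Taylor, R., {\it Non-optimal levels of mod $l$ modular
representations}, Invent. Math. 115 (1994), 435--462; {\it Lifting modular mod
$l$ representations}, Duke Math. J. 74 (1994), 253--269.

[G] Grothendieck, A., {\it Mod\`eles de N\'eron et monodromie}, SGA 7 I,
Expos\'e IX, Lecture Notes in Math. 288 (1972).

[HS] Henriques, I., \c{S}ega, L., {\it Free resolutions over short Gorenstein
local rings}, arXiv:0904.3510.

[K1] Khare, C., {\it On isomorphisms between deformation rings and Hecke
rings}, with an appendix by G. B\"ockle, Invent. Math. 154 (2003), 199--222.

[K2] Khare, C., {\it Modularity of $p$-adic Galois representations via $p$-adic
approximations}, J. Th\'eor. Nombres Bordeaux 16 (2004), 179--185.

[R] Ramakrishna, R., {\it Deforming Galois representations and the conjectures
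of Serre and Fontaine--Mazur}, Ann. of Math. 156 (2002), 115--154.

[Ri1] Ribet, K., {\it Congruence relations between modular forms}, Proc.
International Congress of Mathematicians (Warsaw, 1983), 503--514.

[Ri2] Ribet, K., {\it On the component groups and the Shimura subgroup of
$J_0(N)$}, S\'em. Th\'eor. Nombres Bordeaux (1987--88), Expos\'e 6.

[Ri3] Ribet, K., {\it On modular representations of
${\rm Gal}(\overline{\bf Q}/{\bf Q})$ arising from modular forms}, Invent.
Math. 100 (1990), 431--476.

[S] Serre, J.-P., {\it Sur les repr\'esentations modulaires de degr\'e 2 de
${\rm Gal}(\overline{\bf Q}/{\bf Q})$}, Duke Math. J. 54 (1987), 179--230.

[T1] Taylor, R., {\it On icosahedral Artin representations II}, Amer. J. Math.
125 (2003), 549--566.

[T2] Taylor, R., {\it Automorphy for some $l$-adic lifts of automorphic mod $l$
Galois representations II}, Publ. Math. IH\'ES 108 (2008), 183--239.

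[TW] Taylor, R., Wiles, A., {\it Ring-theoretic properties of certain Hecke
algebras}, Ann. of Math. 141 (1995), 553--572.

[W] Wiles, A., {\it Modular elliptic curves and Fermat's last theorem}, Ann. of
Math. 141 (1995), 443--551.

\endgroup

\end{document}
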